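\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\title{Hamiltonian Operators, Ribbon Tableaux, and the Edrei--Thoma Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\spin}{spin}

\begin{document}

\begin{abstract}
We prove an Edrei--Thoma theorem for $q$-Fock space. For every ribbon length $n$ and every positive $q\ne1$, we determine all nonnegative eigenvectors of the Hamiltonian operators that generate LLT polynomials, whenever the eigenvalue has finitely many zeros and poles. Equivalently, we classify the ergodic central measures on infinite spin-weighted ribbon tableaux in which finitely many rows and columns grow linearly. The extreme eigenvectors are given by explicit products of transfer matrices. The Thoma parameters bind into geometric strings of ratio $q^2$, subject to sharp separation inequalities, and the Plancherel specialization is replaced by an $(n-1)$-parameter family.

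The finiteness hypothesis cannot simply be dropped: we construct two distinct ergodic central measures on domino tableaux with the same row and column frequencies in each color.
\end{abstract}
\maketitle

\section{Introduction}

Hamiltonian operators on Fock space produce symmetric functions, and they also produce random growth processes. Both come from the commuting family $V(x)=\exp(\sum_{k\ge1}x^kJ_{-k}/k)$, where the $J_k$ are current operators. The matrix coefficients of $V(x_1)\cdots V(x_N)$ are skew Schur functions on classical Fock space, and LLT polynomials \cite{LLT} on the $q$-Fock space of Kashiwara, Miwa, and Stern \cite{KMS}. A growth process arises from each nonnegative solution $\varphi$ of
\begin{equation}\label{eq:problem}
V(x)\varphi=H(x)\varphi .
\end{equation}
The subject of this paper is the classification of these solutions.

On classical Fock space the answer is the Edrei--Thoma theorem \cite{ASW,Edr,Tho}. A nonzero solution exists precisely when $H$ equals
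\begin{equation}\label{eq:thoma}
H_\theta(x)=e^{\gamma x}\,\frac{\prod_j(1+\beta_jx)}{\prod_i(1-\alpha_ix)},\qquad \theta=(\alpha,\beta,\gamma),
\end{equation}
where $\gamma\ge0$ and $\alpha,\beta$ are summable multisets of positive numbers. The solution is then unique up to scale. The same theorem classifies the characters of the infinite symmetric group and the ergodic central measures on infinite Young tableaux, whose rows and columns grow at the rates $\alpha_i$ and $\beta_j$ \cite{VK}. Its Jack analogue is due to Kerov, Okounkov, and Olshanski \cite{KOO}, and its Macdonald analogue to Matveev \cite{Mat}.

Hardt \cite{Har}, building on Brubaker, Buciumas, Bump, and Gustafsson \cite{BBBG1}, determined which six-vertex models, with or without charge, have a Hamiltonian as their transfer matrix. On classical Fock space he combined this with the Edrei--Thoma theorem to decide when all partition functions are nonnegative, and he raised the question of a probabilistic meaning. We develop the corresponding theory on $q$-Fock space, where we know of no earlier classification.

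In the Schur, Jack, and Macdonald cases the underlying space is the ring of symmetric functions itself, so an eigenvector is determined by its eigenvalue. For $n\ge2$, $q$-Fock space is a module of infinite rank over that ring. The eigenvalue still has the form \eqref{eq:thoma}, but the eigenspace is infinite dimensional, and the problem is to find its positive cone. At $q=1$ one has $n$ independent copies of the classical theory, which we call \emph{colors}, and the parameters are distributed freely among them; this is the character theory of infinite wreath products \cite{Boy}. For $q\ne1$ the colors interact. Cuenca and Olshanski \cite{CO} have partial results on a problem of the same kind for a different module.

The following is our main result. The case $q<1$ is obtained from it by exchanging rows and columns.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $q>1$ and $t=q^2$, and let $\alpha$ and $\beta$ be finite. On partitions with a given $n$-core, the extreme nonnegative solutions of $V(x)\varphi=H_\theta(x)\varphi$ are indexed, up to scale, by the following data.
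\begin{enumerate}
\item[(a)] Nonempty sets of colors $S_1,\dots,S_k\subseteq\Z/n$ and numbers $z_1\ge\dots\ge z_k$, such that $\alpha$ is the multiset union of the strings $\{z_i,z_i/t,\dots,z_i/t^{|S_i|-1}\}$ and
\[ z_i>t^{|S_i\setminus S_j|}z_j\qquad\text{whenever $i<j$ and $S_j\not\subseteq S_i$.}\]
\item[(b)] An arbitrary sequence of colors, of the same length as $\beta$.
\item[(c)] A vector $\ba\in\R_{\ge0}^{\Z/n}$ whose decreasing rearrangement satisfies $\sum_{j=1}^nt^{j-1}a_{(j)}=\gamma$.
\end{enumerate}
The solution with given data is the explicit product \eqref{eq:product}.
\end{theorem}

For example, let $n=2$, $\alpha=\{z\ge w\}$, $\beta=\emptyset$, and $\gamma=0$. There are four, three, or two extreme solutions according as $z/w$ is greater than, equal to, or less than $q^2$. In general, the hypothesis on $\alpha$ and $\beta$ says that finitely many rows and columns of the associated random tableau grow linearly (Proposition \ref{prop:freq}). Without it, growth rates no longer determine the measure.

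\begin{theorem}[Theorem \ref{thm:counter}]\label{thm:intro2}
For $n=2$ and every $q>1$, there are two distinct ergodic central measures on infinite domino tableaux with the same eigenvalue and the same row and column frequencies in each color.
\end{theorem}

We do not classify the solutions with infinitely many parameters.

Our proof has the two classical stages: remove the poles and zeros \cite{ASW}, and then treat the exponential factor \cite{Edr}. Matveev \cite{Mat} carried out both combinatorially for Macdonald polynomials. For the first stage we use the LLT lattice model of \cite{ABW1,CGKM,CFYZZ}, with colors leaving through the side boundary as in \cite{ABW1,BBBG2}. The strings resemble the bound states of the Bethe ansatz, and the inequalities in (a) are exactly the condition for a partition function to converge. The second stage is harder, because the Edrei--Thoma theorem says nothing about how $\gamma$ is shared among the colors. We show that a product of many transfer matrices with a large parameter opens a gap in the particle configuration, across which the eigenvector factors exactly.

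Section \ref{sec:fock} reviews $q$-Fock space, and Section \ref{sec:boundary} defines the lattice model and states the main theorem. Section \ref{sec:conv} proves the convergence criterion, Section \ref{sec:poles} removes the poles, and Section \ref{sec:planch} treats the exponential factor. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:intro}, and Section \ref{sec:freq} proves Theorem \ref{thm:intro2}.

\section{Fock Space and Hamiltonian Operators}\label{sec:fock}

This section fixes notation and reduces the study of central measures to \eqref{eq:problem}. Throughout, $n\ge1$, $q>0$, $q\ne1$, and $t=q^2$.

\subsection{Particles and ribbons}
A \emph{configuration} is a set $\lambda\subset\Z$ of particles that is bounded above and contains all sufficiently negative integers. We write $\lambda(p)$ for its indicator function. The \emph{color} of a site is its class in $\Z/n$. A \emph{move at $p$} takes a particle from $p$ to the vacant site $p+n$, and its \emph{spin} is the number of particles it jumps over. Under the usual correspondence with partitions, a move of spin $s$ adds an $n$-ribbon with $s+1$ rows.

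A \emph{core} is a configuration $\delta$ that is not the result of a move. Its \emph{sector} is the set of configurations reachable from it. For $\lambda$ in the sector, let $\lambda^{(c)}_i$ be the number of moves made by the $i$th particle of color $c$, counted from the right. This identifies the sector with $n$-tuples of partitions $(\lambda^{(c)})$, and a move adds one \emph{box}. Let $|\lambda|$ be the number of boxes. The first particle of each color is called \emph{leading}.

\subsection{Hamiltonians}
Matrices indexed by configurations act on functions by $A\varphi(\lambda)=\sum_\mu A(\lambda,\mu)\varphi(\mu)$, and $A^*$ denotes the transpose. Let $u_p(\lambda,\mu)=q^{\spin}$ if a move at $p$ takes $\lambda$ to $\mu$, and $0$ otherwise. Set
\[ V_k=\sum_{p_1<\dots<p_k}u_{p_1}\cdots u_{p_k},\qquad W_k=\sum_{p_1>\dots>p_k}u_{p_1}\cdots u_{p_k},\qquad U=V_1=W_1 .\]
The series $V(x)=\sum V_kx^k$ and $W(y)=\sum W_ky^k$ satisfy $V(x)W(-x)=1$, because $u_p^2=0$. We use the following known facts.

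\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{LLT,Lam} The $V_k$ commute. Hence $h_k\mapsto V_k$ defines a matrix $f(V)$ for each symmetric function $f$.
\item[(b)] \cite{KMS,Lam} $V(x)V(a)^*=\prod_{j=0}^{n-1}(1-t^jax)^{-1}\,V(a)^*V(x)$.
\item[(c)] \cite{LT,KT}, \cite[\S5]{HHLRU} If $\delta$ is a core, then $s_\kappa(V)(\delta,\nu)$ is a polynomial in $q$ with nonnegative coefficients. Its value at $q=1$ is the coefficient of $s_\kappa$ in $\prod_cs_{\nu^{(c)}}$.
\end{enumerate}
\end{proposition}

The matrices $p_k(V)$ are the current operators, so $V(x)$ is the Hamiltonian of the introduction. Conjugation, $\lambda'=\{-1-p: p\notin\lambda\}$, exchanges rows with columns and changes spin $s$ into $n-1-s$. Writing the deformation parameter as a subscript, we have
\begin{equation}\label{eq:conj}
W_{q}(y)(\lambda,\mu)=V_{1/q}(q^{n-1}y)(\lambda',\mu').
\end{equation}

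\subsection{Harmonic functions}
A function $\varphi\ge0$ on the sector of $\delta$ is \emph{harmonic} if $U\varphi=\sigma\varphi$ for some $\sigma\ge0$, and \emph{normalized} if $\varphi(\delta)=1$. For $d=|\mu|-|\lambda|\ge0$ we have $U^d(\lambda,\mu)\varphi(\mu)\le\sigma^d\varphi(\lambda)$. So the support of $\varphi$ is closed under removing boxes, and for fixed $\sigma$ the normalized harmonic functions form a compact convex set.

When $\sigma>0$, the Markov chain with jump rates $U(\lambda,\mu)\varphi(\mu)/\varphi(\lambda)$ generates an infinite standard ribbon tableau. Given its shape after any number of jumps, the tableau up to that point has probability proportional to $q^{\spin}$. Such measures are called \emph{central}, and the ergodic ones correspond to extreme $\varphi$.

Let $\cC(\theta)$ be the cone of nonnegative solutions of $V(x)\varphi=H_\theta(x)\varphi$ on a sector, which will be clear from context. We use the Edrei--Thoma theorem in this form: a real homomorphism on symmetric functions that is nonnegative on all Schur functions sends $\sum h_kx^k$ to some $H_\theta(x)$. The next proof follows the ring theorem of Vershik and Kerov.

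\begin{proposition}\label{prop:ring}
Every nonzero nonnegative common eigenvector of the $V_k$ lies in some $\cC(\theta)$. The extreme harmonic functions are exactly the generators of the extreme rays of the cones $\cC(\theta)$.
\end{proposition}

\begin{proof}
For the first claim, evaluate $s_\kappa(V)\varphi$ at $\delta$ and use Proposition \ref{prop:known}(c). If $\varphi$ is extreme harmonic, then $V_k\varphi$ is harmonic and at most $U^k\varphi=\sigma^k\varphi$, so it is a multiple of $\varphi$.

Conversely, suppose that $\varphi\in\cC(\theta)$ is a sum of two harmonic functions with the same $\sigma$, and let $V_k\varphi=h_k\varphi$. By Choquet's theorem each summand is an integral of extreme functions. Evaluating $(V_k-h_k)^2\varphi=0$ at $\delta$ shows that almost all of these lie in $\cC(\theta)$. Hence so do the summands.
\end{proof}

\section{Boundary Conditions}\label{sec:boundary}

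We now write $V(x)$ as a row transfer matrix and change its right boundary. This produces the operators in our main theorem.

\subsection{The lattice model}
The entry $V(x)(\lambda,\mu)$ is nonzero exactly when each $\mu^{(c)}/\lambda^{(c)}$ is a horizontal strip, and it then has a single term. Let $m_p\in\{0,1\}$ record whether there is a move at $p$, and let $v_p\in\{0,1\}$ record whether $p$ is visited. The conditions on these variables, and the weight, are
\begin{equation}\label{eq:row}
v_p=\lambda(p)+m_{p-n}=\mu(p)+m_p,\qquad V(x)(\lambda,\mu)=\prod_p x^{m_p}q^{v_p(m_{p-n+1}+\dots+m_{p-1})}.
\end{equation}
This is a one-row lattice model with bottom boundary $\lambda$ and top boundary $\mu$. The horizontal edge to the left of column $p$ carries the set of colors of those $r\in[p-n,p-1]$ with $m_r=1$. We call the edge to the left of column $nN$ \emph{cut $N$}, and the columns between consecutive cuts a \emph{period}. Carrying a set $S$ through a vacant period has weight
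\[\omega_S(x)=x^{|S|}t^{\binom{|S|}2}.\]

Choose a cut $N$ to the right of $\lambda$ and $\mu$. Let $V^S(x)(\lambda,\mu)$ be $\omega_S(x)^{-N}$ times the weight of the row that has finitely many moves and ends at cut $N$ with boundary $S$. This does not depend on $N$. The leading particles with colors in $S$ leave the system, so $V^S(x)$ connects two different sectors. We write $V^c$ for $V^{\{c\}}$. Note that $V^\emptyset=V$, and that $V^S(x)$ has no zero column.

An \emph{$S$-cluster} $F$ consists of one site of each color in $S$. Choose a cut $N$ to its left, and let $g_x(F)$ be $\omega_S(x)^N$ times the weight of the row that begins at this cut with boundary $S$, has vacant bottom, and has top $F$. Whenever a cut has $\lambda,\mu$ on its left and $F$ on its right,
\begin{equation}\label{eq:split}
V(x)(\lambda,\mu\cup F)=V^S(x)(\lambda,\mu)\,g_x(F).
\end{equation}

\begin{lemma}\label{lem:string}
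Let $B(y)=\prod_{j=0}^{|S|-1}(1+yt^{-j}/x)$. Then $\sum_Fg_x(F)W(y)(F,F')=B(y)g_x(F')$ for every $S$-cluster $F'$, and
\[W(y)V^S(x)=B(y)\,V^S(x)W(y).\]
\end{lemma}

\begin{proof}
By \eqref{eq:row}, a move of one particle of $F$ multiplies $g_x(F)$ by $xq^{\spin}t^j$, where $j$ is the number of particles to the right of its new position. In $W(y)$ the moves are made from right to left, so $j$ is also the number of particles to its right in $F'$. Each subset of $F'$ may have moved, and summing over subsets gives the first identity. For the second, take the $(\lambda,\mu\cup F')$ entry of $W_kV(x)=V(x)W_k$ with $F'$ far to the right. Then use \eqref{eq:split} and the first identity.
\end{proof}

Thus if $\psi\in\cC(\alpha,\beta,\gamma)$ and $V^S(1/z)\psi$ is finite, then it is an eigenvector whose parameter $\alpha$ is enlarged by the \emph{string} $\{z,z/t,\dots,z/t^{|S|-1}\}$. When all colors leave, we recover the adjoint Hamiltonian.

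\begin{lemma}\label{lem:full}
Let $\mu-n$ denote the translate of $\mu$. For $\lambda,\mu$ in a fixed sector,
\[V^{\Z/n}(x)(\lambda,\mu-n)=C\,V(t^{1-n}/x)^*(\lambda,\mu),\]
where $C>0$ depends only on $x$ and the sector.
\end{lemma}

\begin{proof}
Extend the row by $m_p=v_p=1$ on the right, and put $\bar m_p=1-v_p$ and $\bar v_p=1-m_{p-n}$. The conditions \eqref{eq:row} for a row from $\lambda$ to $\mu-n$ say exactly that $(\bar m,\bar v)$ is an ordinary row from $\mu$ to $\lambda$. The spin of the latter is $\sum_{r<p<r+n}(1-m_r)(1-v_p)$. On a large fixed window, $\sum m_p$ and $\sum v_p$ both equal $|\mu|-|\lambda|$ plus a constant. So the original spin is the new spin plus $2(n-1)(|\mu|-|\lambda|)$ plus a constant.
\end{proof}

\subsection{The eigenvectors}
A \emph{word} is a sequence $\w=((S_1,z_1),\dots,(S_k,z_k))$ with $S_i\ne\emptyset$ and $z_1\ge\dots\ge z_k>0$. If $q<1$, we also require each $S_i$ to be a singleton. The \emph{content} of $\w$ is the multiset union of its strings, and
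\[V^\w=V^{S_1}(1/z_1)\cdots V^{S_k}(1/z_k).\]
If $q<1$, every word is called \emph{admissible}. If $q>1$, a word is \emph{admissible} when
\begin{equation}\label{eq:adm}
z_i>t^{|S_i\setminus S_j|}z_j\qquad\text{whenever $i<j$ and $S_j\not\subseteq S_i$.}
\end{equation}
In accordance with \eqref{eq:conj}, let $W^c(y)(\lambda,\mu)=V^{-1-c}_{1/q}(q^{n-1}y)(\lambda',\mu')$.

Next, suppose that $\mu$ arises from $\lambda$ by a move with color in $S$, which jumps over $i$ particles with colors in $S$ and $j$ others. Put $L_S(\mu,\lambda)=q^{i-j}$, and let all other entries of $L_S$ be zero. In particular $L_{\Z/n}=U^*$. Given $\ba\in\R_{\ge0}^{\Z/n}$, order the colors so that $a_{c_1}\ge\dots\ge a_{c_n}$, and put $a_{c_{n+1}}=0$ and $L_j=L_{\{c_1,\dots,c_j\}}$. Define
\[\Phi_\ba=e^{(a_{c_n}-a_{c_{n+1}})L_n}\cdots e^{(a_{c_1}-a_{c_2})L_1}\,\mathbf 1_\delta,\qquad \gamma(\ba)=\sum_{j=1}^nt^{j-1}a_{c_j}.\]
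Each value of $\Phi_\ba$ is a finite sum. It does not depend on how ties are broken, and it is continuous in $\ba$.

\begin{theorem}\label{thm:main}
Let $q>1$, and let $\alpha$ and $\beta=\{\beta_1\ge\dots\ge\beta_l\}$ be finite. In any sector, the extreme rays of $\cC(\alpha,\beta,\gamma)$ are generated by the functions
\begin{equation}\label{eq:product}
V^\w\;W^{c_1}(1/\beta_1)\cdots W^{c_l}(1/\beta_l)\;\Phi_\ba,
\end{equation}
where $\w$ is an admissible word of content $\alpha$, the colors $c_1,\dots,c_l$ are arbitrary, and $\gamma(\ba)=\gamma$. Different data give different rays.
\end{theorem}

Here $\Phi_\ba$ is taken in the sector that places the product in the given one. By Lemma \ref{lem:full}, the choices with $\beta=\emptyset$, all $S_i=\Z/n$, and $\ba$ constant are specializations of LLT polynomials. They include the Plancherel specialization studied in \cite{ABW2}.

\section{Convergence of the Partition Function}\label{sec:conv}

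The entries of $V^\w$ are infinite sums. In this section we show that they converge precisely when $\w$ is admissible.

Stack the rows of $V^\w$ from bottom to top. Each cut then carries a \emph{label} $\bC=(C_1,\dots,C_k)$, and the right boundary is $\bS=(S_1,\dots,S_k)$. Put
\[d_c(l)=\#\{i\le l:c\in C_i\}-\#\{i\le l:c\in S_i\}.\]
Write $\bC\succeq\bS$ if all $d_c(l)\ge0$ and all $d_c(k)=0$, and define $\succeq$ between any two labels in the same way. For $\omega(\bC)=\prod_i\omega_{C_i}(1/z_i)$ and $\bC\succeq\bS$, summation by parts gives
\begin{equation}\label{eq:ratio}
\frac{\omega(\bC)}{\omega(\bS)}=t^{\Delta}\prod_{c}\prod_{l<k}\Big(\frac{z_{l+1}}{z_l}\Big)^{d_c(l)},\qquad \Delta=\sum_i\bigg[\binom{|C_i|}2-\binom{|S_i|}2\bigg].
\end{equation}

\begin{lemma}\label{lem:comb}
Let $S_1,\dots,S_k$ be sets of colors, possibly empty, and let $\xi_1\ge\dots\ge\xi_k$. Suppose that $\xi_i-\xi_j\ge|S_i\setminus S_j|$ whenever $i<j$ and $S_j\not\subseteq S_i$. Then for all $\bC\succeq\bS$,
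\[\Delta\le\sum_c\sum_{l<k}d_c(l)(\xi_l-\xi_{l+1}).\]
\end{lemma}

\begin{proof}
A \emph{switch from $c'$ into $c$} is a pair of rows $i<j$ with $S_i\cap\{c,c'\}=\{c'\}$ and $S_j\cap\{c,c'\}=\{c\}$, such that each row in between contains both colors or neither.

We first claim that for fixed $c$, the rows $a,\dots,b$ contain at most $\xi_a-\xi_b$ switches into $c$. We may assume that these are all the rows, and we induct on their number. If $c\in S_1$, delete row 1. If $c\notin S_1$ and $S_2\subseteq S_1$, delete row 2. Neither deletion changes the number of switches into $c$.

In the remaining case, $\xi_1-\xi_2\ge e:=|S_1\setminus S_2|$. If $c\notin S_2$, deleting row 1 loses at most $e$ switches, and the claim follows. If $c\in S_2$, replace rows 1 and 2 by the single row $S'=S_1\cap S_2$, with $\xi'=\xi_1-e\ge\xi_2$. This loses exactly $e$ switches, so we need only check the hypothesis for rows $j\ge3$ with $S_j\not\subseteq S'$. If $S_j\not\subseteq S_2$, then $\xi'-\xi_j\ge|S_2\setminus S_j|\ge|S'\setminus S_j|$. Otherwise $S_j\subseteq S_2$ and $S_j\not\subseteq S_1$, so $\xi'-\xi_j\ge|S_1\setminus S_j|-e=|S'\setminus S_j|$. This proves the claim.

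Give a switch $(i,j)$ into $c$ the \emph{cost} $\min_{i\le l<j}d_c(l)$. For each $h\ge1$, apply the claim to each maximal interval on which $d_c\ge h$. Summing over $h$ shows that the switches into $c$ cost at most $\sum_ld_c(l)(\xi_l-\xi_{l+1})$ in total.

It remains to bound $\Delta$ by the total cost. Fix two colors. For each switch between them, in either direction, divide the rows after an index $l$ attaining its cost. In each resulting piece one of the two colors, say $c$, never occurs in $\bS$ without the other, and unless the piece is the last, it ends at a switch into $c$. Within the piece, the number of rows of $\bC$ containing both colors is at most the number containing $c$. This exceeds the number of rows of $\bS$ containing both by at most the value of $d_c$ at the end of the piece. That value is the cost of the switch, or $0$ for the last piece. Now sum over pieces and over pairs of colors.
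\end{proof}

\begin{corollary}\label{cor:critical}
Let $\w$ be admissible and nonempty, and let $M=\#\{i:z_i=z_1\}$.
\begin{enumerate}
\item[(a)] If $\bC\succ\bS$, then $\omega(\bC)<\omega(\bS)$.
\item[(b)] Add a row $0$ with $(S_0,z_0)=(\emptyset,z_1)$. Then $\omega(\bC)\le\omega(\bS)$ for $\bC\succ\bS$. Call $\bC$ \emph{critical} if equality holds. Every critical label has $C_0\ne\emptyset$, and every longest decreasing chain of critical labels begins with
\[\bC^\circ=(S_1,\dots,S_M,\emptyset,S_{M+1},\dots,S_k).\]
\end{enumerate}
\end{corollary}

\begin{proof}
We treat both parts together. Let $q>1$. Lemma \ref{lem:comb} applies with $\xi_i=(1-\epsilon)\log_tz_i$ for small $\epsilon>0$. So the ratio \eqref{eq:ratio} is at most 1. Equality requires that $\Delta=0$ and that each color occur equally often in $\bC$ and $\bS$ within each block of rows with equal $z_i$. By \eqref{eq:adm}, the sets $S_i$ in a block are nested, so any two colors occur together there as often as possible. Hence $\Delta=0$ forces the sets $C_i$ in the block to be nested too, and so to be a rearrangement of the $S_i$. The decreasing arrangement is the greatest for $\succeq$. This gives (a), and shows that $\bC^\circ$ is the greatest critical label.

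Let $q<1$. Then $\Delta\ge0$, so the ratio is at most 1. Equality means that all $|C_i|\le1$ and that $d_c(l)=0$ whenever $z_l>z_{l+1}$. Without row 0, this forces $\bC=\bS$. With row 0, a critical label has one empty row $e\in[1,M]$, and $\sum_cd_c(l)$ is 1 for $l<e$ and 0 otherwise. So $e$ strictly decreases along a chain, and a decrease by one exchanges the empty row with the row below it. The longest chain therefore has $e=M,\dots,1$ and begins with $\bC^\circ$.

In both cases, a critical label with $C_0=\emptyset$ would contradict (a).
\end{proof}

Let $\T$ be the matrix, indexed by labels, of one period with vacant top and bottom. A particle that enters the period in row $i$ leaves it in row $i$ or higher. So $\T(\bC,\bC')=0$ unless $\bC\succeq\bC'$, and $\T(\bC,\bC)=\omega(\bC)$. Let cut $N_0$ lie to the right of $\lambda$ and $\kappa$, and let $Z(\bC)$ be the partition function to its left. Summing over the number of times each label is repeated gives
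\begin{equation}\label{eq:chains}
V^\w(\lambda,\kappa)=\sum_{\bC^1\succ\dots\succ\bC^{r+1}=\bS}\frac{Z(\bC^1)}{\omega(\bS)^{N_0}}\prod_{j=1}^r\bigg[\frac{\T(\bC^j,\bC^{j+1})}{\omega(\bS)}\sum_{e\ge0}\Big(\frac{\omega(\bC^j)}{\omega(\bS)}\Big)^e\bigg].
\end{equation}
For any $\kappa$, every chain ending at $\bS$ is part of a nonzero term for some $\lambda$. Indeed, we can refine the chain so that each step delays one particle by one row. We then obtain $\lambda$ by placing the particles carried by $\bC^1$ to the right of $\kappa$.

\begin{proposition}\label{prop:conv}
Let $0\ne\psi\in\cC(\emptyset,\beta,\gamma)$. Then $V^\w\psi$ is finite if and only if $\w$ is admissible.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:adm} fails for $i<j$. Replace $S_i,S_j$ by $S_i\cup S_j$ and $S_i\cap S_j$. This gives $\bC\succ\bS$ with
\[\omega(\bC)/\omega(\bS)=\big(t^{|S_i\setminus S_j|}z_j/z_i\big)^{|S_j\setminus S_i|}\ge1.\]
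So \eqref{eq:chains} diverges for some $\lambda$ when $\kappa$ is the core, where $\psi$ is positive.

Now let $\w$ be admissible, so that the geometric series converge by Corollary \ref{cor:critical}(a). Fix $\lambda$. Every $\kappa$ that occurs has at most $r$ rows of each color, for some fixed $r$. All moves lie to the right of a fixed site, and we may take $N_0=O(1+|\kappa|)$. Hence $V^\w(\lambda,\kappa)\le A^{1+|\kappa|}$ for some $A$. On the other hand, $V(x)^r(\delta,\kappa)\ge(x\min(1,q)^n)^{|\kappa|}$ for these $\kappa$. Since the eigenvalue of $\psi$ is entire, $V(x)^r\psi$ is finite for all $x>0$. Thus
\begin{equation}\label{eq:dom}
\sum_\kappa A^{|\kappa|}\psi(\kappa)<\infty\qquad\text{for every }A,
\end{equation}
where the sum is over these $\kappa$.
\end{proof}

\section{Removing the Poles}\label{sec:poles}

In this section we reduce the classification to the case $\alpha=\emptyset$.

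\begin{theorem}\label{thm:poles}
Let $\alpha$ be finite. The map $(\psi_\w)\mapsto\sum_\w V^\w\psi_\w$ is an isomorphism of cones
\[\bigoplus_\w\cC(\emptyset,\beta,\gamma)\longrightarrow\cC(\alpha,\beta,\gamma),\]
where $\w$ ranges over the admissible words of content $\alpha$.
\end{theorem}

We construct the inverse one string at a time. Let $\varphi\in\cC(\theta)$ with $\alpha\ne\emptyset$, and let $z=\max\alpha$. Write $\Lim$ for the limit as $x\uparrow1/z$ along a fixed ultrafilter. For $S\ne\emptyset$, define
\[R_S\varphi(\mu)=\lim_{N\to\infty}\Lim\;\frac1{H_\theta(x)}\sum_{F\subset[nN,\infty)}g_x(F)\,\varphi(\mu\cup F),\]
where $F$ ranges over $S$-clusters. The expression decreases with $N$. By \eqref{eq:split} it is eventually at most $\varphi(\lambda)/V^S(x)(\lambda,\mu)$, for any $\lambda$ that makes the denominator positive. So $R_S\varphi$ is finite, nonnegative, and linear in $\varphi$.

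\begin{proposition}\label{prop:peel}
We have $\varphi=\sum_{S\ne\emptyset}V^S(1/z)R_S\varphi$. If $R_S\varphi\ne0$, then $\alpha$ contains the string of $(S,z)$, and $R_S\varphi\in\cC(\theta')$, where $\theta'$ is obtained by deleting that string. In particular $|S|=1$ if $q<1$.
\end{proposition}

\begin{proof}
Fix $\lambda$. For $x<1/z$, the measure $\nu\mapsto V(x)(\lambda,\nu)\varphi(\nu)/H_\theta(x)$ has mass $\varphi(\lambda)$. Apart from the positions of the leading particles, there are finitely many possibilities for $\nu$. Allowing those positions to be $+\infty$ gives a countable compact space, on which the measures have a limit of mass $\varphi(\lambda)$. Since $H_\theta(x)\to\infty$, the limit vanishes on ordinary configurations. By \eqref{eq:split}, its mass at the point with the colors $S$ at infinity and remaining particles $\mu$ is $V^S(1/z)(\lambda,\mu)R_S\varphi(\mu)$. This proves the formula.

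Next, evaluate the eigenvalue equation for $W_k$ at $\mu\cup F$, multiply by $g_x(F)$, and sum over $F\subset[nN,\infty)$. For large $N$ the moves in $\mu$ and in $F$ do not interact. By Lemma \ref{lem:string}, the restricted sum $\sum_Fg_x(F)W(y)(F,F')$ is coefficientwise at most $B(y)g_x(F')$. Equality holds if $F'\subset[n(N+1),\infty)$, and the sum vanishes unless $F'\subset[nN,\infty)$. Taking limits shows that $R_S\varphi$ is an eigenvector of $W(y)$, with the eigenvalue of $\varphi$ divided by $B(y)$.

Its eigenvalue for $V(x)$ is therefore $H_\theta(x)\prod_{j<|S|}(1-xzt^{-j})$. If $R_S\varphi\ne0$, this has no positive zeros, by Proposition \ref{prop:ring}. Hence the string lies in $\alpha$. For $q<1$, a string of length at least 2 would contain $z/t>\max\alpha$.
\end{proof}

\begin{lemma}\label{lem:invert}
Let $\w$ be admissible and nonempty, let $\w^-$ be $\w$ without its first letter, and let $\psi\in\cC(\emptyset,\beta,\gamma)$. Then $R_SV^\w\psi$ equals $V^{\w^-}\psi$ if $S=S_1$, and $0$ otherwise.
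\end{lemma}

\begin{proof}
Assume $\psi\ne0$, and let $\varphi=V^\w\psi$. Its eigenvalue $H(x)$ has a pole of order $M$ at $1/z_1$. Expand $V(x)\varphi(\lambda)=\sum_\kappa (V(x)V^\w)(\lambda,\kappa)\psi(\kappa)$ by \eqref{eq:chains}, with $V(x)$ as row 0. As $x\uparrow1/z_1$, the geometric series of a critical label has a simple pole, and the other series stay bounded. All terms are nonnegative and $V(x)\varphi=H(x)\varphi$, so no chain contains more than $M$ critical labels. By Corollary \ref{cor:critical}(b), in a chain that contains $M$ of them the first is $\bC^\circ$.

Fix $\kappa$, divide by $H(x)$, and let $x\uparrow1/z_1$ and then $N\to\infty$. We claim that the states whose label at cut $N$ is not $\bC^\circ$ contribute nothing. Chains with fewer than $M$ critical labels contribute nothing at all. In the other chains, leaving $\bC^\circ$ before cut $N$ loses one pole, while reaching it after cut $N$ requires the tail of a convergent geometric series.

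Before the limits, the contribution of $\kappa$ is at most $A^{1+|\kappa|}\psi(\kappa)$, uniformly in $x$ near $1/z_1$, as in Proposition \ref{prop:conv}. By \eqref{eq:dom}, we may therefore keep only the states that have $\kappa$ to the left of cut $N$ and the label $\bC^\circ$ on that cut.

In these states row 0 takes $\lambda$ to $\mu\cup F$, where $F$ is an $S_1$-cluster beyond the cut. Hence $R_S\varphi=0$ for $S\ne S_1$. The part of the model to the right of the cut gives a factor independent of $\lambda,\mu,\kappa$. As $N\to\infty$, rows $1,\dots,k$ to the left of the cut give
\[V^{S_2}(1/z_1)\cdots V^{S_M}(1/z_1)\,V(1/z_1)\,V^{S_{M+1}}(1/z_{M+1})\cdots V^{S_k}(1/z_k)\psi(\mu).\]
Here $V(1/z_1)$ acts by a finite positive scalar, because $z_i<z_1$ for $i>M$. So $R_{S_1}\varphi$ is a multiple of $V^{\w^-}\psi$, and the multiple is 1 by Proposition \ref{prop:peel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
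The map is well defined by Proposition \ref{prop:conv} and Lemma \ref{lem:string}. Iterating Proposition \ref{prop:peel} writes any $\varphi$ as a sum of terms $V^\w\psi_\w$. By Proposition \ref{prop:conv}, the words with $\psi_\w\ne0$ are admissible. Iterating Lemma \ref{lem:invert} recovers each $\psi_\w$ from $\varphi$.
\end{proof}

\section{The Plancherel Case}\label{sec:planch}

We turn to the eigenvalue $e^{\gamma x}$.

\begin{theorem}\label{thm:planch}
The normalized extreme elements of $\cC(\emptyset,\emptyset,\gamma)$ are the functions $\Phi_\ba$ with $\gamma(\ba)=\gamma$, and these are distinct.
\end{theorem}

We first reduce this to the following proposition.

\begin{proposition}\label{prop:key}
Let $\varphi\in\cC(\emptyset,\emptyset,\gamma)$ be normalized and extreme, and suppose that it is positive on all $n$ configurations with one box. Then $e^{-aU^*}\varphi\ge0$ for some $a>0$.
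\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:planch}]
By Proposition \ref{prop:known}(b), $e^{aU^*}$ multiplies the eigenvalue of any eigenvector by $e^{a(1+t+\dots+t^{n-1})x}$. It fixes the value at $\delta$, and it preserves nonnegativity if $a\ge0$.

Consider functions supported on configurations whose boxes all have colors in $S$. Deleting the sites of the other colors identifies these configurations with a sector of the model with $|S|$ colors. Let $e(\lambda)$ be the total number of jumps over deleted particles on the way from $\delta$ to $\lambda$. Multiplication by $q^{e(\lambda)}$ turns $V(x)$ and $L_S$ into the operators $V(x)$ and $U^*$ of the smaller model. In particular $\Phi_\ba\in\cC(\emptyset,\emptyset,\gamma(\ba))$.

Let $\varphi$ be normalized and extreme. The set of $a\ge0$ with $e^{-aU^*}\varphi\ge0$ is closed. It is bounded because the eigenvalue of $U$ must stay nonnegative. Take its maximum $a$. Then $\psi=e^{-aU^*}\varphi$ is extreme, since a decomposition of $\psi$ gives one of $\varphi$. By Proposition \ref{prop:key}, $\psi$ vanishes on the single box of some color $c$, and hence whenever $\lambda^{(c)}\ne\emptyset$. By induction on the number of colors, $\psi=\Phi_{\mathbf b}$ with $b_c=0$. Therefore $\varphi=\Phi_{\mathbf b+(a,\dots,a)}$.

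Conversely, by the Krein--Milman theorem, each $\Phi_\ba$ is an integral of the $\Phi_{\mathbf b}$ against a probability measure on the compact set $\gamma(\mathbf b)=\gamma(\ba)$. Evaluate on a single row of color $c$ and length $\ell$. Only boundedly many of its moves jump over anything, so the value of $\Phi_{\mathbf b}$ lies between two fixed positive multiples of $b_c^\ell/\ell!$. Letting $\ell\to\infty$ gives $b_c\le a_c$ almost surely. Since $\gamma(\cdot)$ is strictly increasing in each coordinate, $\mathbf b=\ba$ almost surely. Thus $\Phi_\ba$ is extreme and determines $\ba$.
\end{proof}

\subsection{Three lemmas on long products}
For a box $b$ of a given color, let $U_b$ be the part of $U$ that adds $b$. Let $b^\downarrow$ be the box of that color in the next row and the same column, and $b^\to$ the one in the next column and the same row.

\begin{lemma}\label{lem:push}
There is a constant $K=K(n,q)$ such that, entrywise,
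\[U_bV(x)\le V(x)U_{b^\downarrow}+\frac KxV(x),\qquad U_bW(y)\le W(y)U_{b^\to}+\frac KyW(y).\]
\end{lemma}

\begin{proof}
By \eqref{eq:conj} it suffices to prove the first inequality. Let a move at $p$ add $b$ to $\lambda$, and consider a row from $\lambda+b$ to $\nu$. It has $m_p=0$. If $m_{p-n}=0$, changing $m_p$ and $v_p$ to 1 gives a row from $\lambda$ to $\nu$, with one more move and a bounded change of spin. This accounts for the second term.

If $m_{p-n}=1$, that move adds $b^\downarrow$. Exchanging $m_{p-n}$ and $m_p$ gives a row from $\lambda$ to $\mu=\nu-b^\downarrow$ with the same $v$. By \eqref{eq:row}, the spin increases by
\[\sum_{p-n<r<p}(v_{r+n}-v_r)=\sum_{p-n<r<p}\big(\lambda(r+n)-\mu(r)\big).\]
This is the spin of adding $b$ to $\lambda$ minus the spin of adding $b^\downarrow$ to $\mu$. So in this case the $(\lambda,\nu)$ entries of $U_bV(x)$ and $V(x)U_{b^\downarrow}$ agree.
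\end{proof}

Proposition \ref{prop:key} is invariant under conjugation, so for the rest of the section we assume $q>1$. Fix $\varphi$ as in that proposition; then $\gamma>0$. Let $\delta=\nu(0),\nu(1),\dots,\nu(k)=\nu$ be the Markov chain with transition probabilities
\[e^{-\gamma x}V(x)(\lambda,\mu)\varphi(\mu)/\varphi(\lambda).\]
Each step adds a Poisson number of boxes with mean $\gamma x$. Given $\nu$, a path has probability proportional to $q^{\spin}$. We show first that each $\nu^{(c)}$ is nearly a rectangle with $k$ rows.

\begin{lemma}\label{lem:rect}
For each $\rho>0$ there is $\epsilon_\rho>0$ such that, uniformly for $1\le k\le\epsilon_\rho x$,
\[\PP\big(\nu^{(c)}_1-\nu^{(c)}_k\le\rho x\text{ for all }c\big)\to1\qquad\text{as }x\to\infty.\]
\end{lemma}

\begin{proof}
From a path $T$ we form two paths with the same endpoint. In $T^+$ we replace $\nu_1^{(c)}(j)$ by $\nu_1^{(c)}$, and in $T^-$ we replace $\nu_j^{(c)}(j)$ by $\nu^{(c)}_k$, for all $c$ and all $1\le j\le k$. Both replacements preserve interlacing. We claim that
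\begin{equation}\label{eq:spinloss}
\spin(T^\pm)\ge\spin(T)-O(k),
\end{equation}
with a constant depending only on $n$ and $\delta$.

Let $M_p$ and $E_p$ be the sets of steps in $[1,k]$ at which $m_p=1$ and $v_p=1$, respectively. Then
\[\spin(T)=\sum_{r<p<r+n}|M_r\cap E_p|.\]
Say that a subset of $[1,k]$ is \emph{lowered} when its least element, if any, is replaced by 1. Lowering two sets cannot decrease the size of their intersection: if both are nonempty, it loses at most one element and gains the element 1. The same holds when both complements are lowered, since this preserves the sizes of the sets.

Fix a color, and let $P_{i,j}$ be the position of its $i$th particle after step $j$ of $T$. Consider a site $p>P_{1,0}$ of this color.
\begin{itemize}
\item Suppose that $p$ is none of the $P_{1,j}$. Then $T\mapsto T^+$ lowers $M_p$ and $E_p$, because their least element is the step at which the leading particle passes $p$.
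\item Suppose that $p$ is none of the $P_{j,j}$ and lies outside $[P_{k,k},P_{k,k}+kn]$. Then $T\mapsto T^-$ lowers the complements of $M_p$ and $E_p$. For $p<P_{k,k}$ these complements are empty. For larger $p$, their least element is the first $j$ with $P_{j,j}<p$, and each particle $i<j$ now passes $p$ at step $i+1$ instead of step $i$.
\end{itemize}
There are no moves to the left of $P_{k,0}$. So all but $O(k)$ of the contributing pairs $(r,p)$ consist of two sites of these kinds. At any site, $M_p$ and $E_p$ each lose at most two elements, except that $T^+$ also removes from $E_p$ the steps at which a leading particle waits at $p$. There are at most $nk$ such steps in all. This proves \eqref{eq:spinloss}.

Let $X_i=\sum_c\nu_i^{(c)}$. The first step of $T^+$ adds $X_1$ boxes, and that of $T^-$ adds $X_k$ boxes. Both maps are at most $\binom{X_1+k}{k}^n$ to one. For every $\zeta>0$ we have $\binom{X+k}k\le(1+\zeta)^X(1+1/\zeta)^k$. Since $q>1$, we obtain a constant $K_\zeta$ such that
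\[\PP(X_1=j)\le K_\zeta^k(1+\zeta)^{nj}\,\PP(Y=j),\qquad \PP(X_k=j,\ X_1\le2\gamma x)\le K_\zeta^k(1+\zeta)^{2n\gamma x}\,\PP(Y=j),\]
where $Y$ is Poisson with mean $\gamma x$. We may assume $\rho<\gamma$. Choose $\zeta$ and then $\epsilon_\rho$ small. The Poisson tail bounds show that $X_1\le(\gamma+\rho/2)x$ and $X_k\ge(\gamma-\rho/2)x$ outside an event of probability exponentially small in $x$. Finally, $\nu_1^{(c)}-\nu_k^{(c)}\le X_1-X_k$.
\end{proof}

\begin{lemma}\label{lem:exch}
Let $D$ be a set of colors, and let $A_j$ be the number of boxes with colors in $D$ added at step $j$. Suppose that $k$ is large in terms of $\delta$, and that $\nu_k^{(c')}\ge\nu_1^{(c)}+2k$ for all $c\in D$ and $c'\notin D$. Then given $\nu$, the sequence $A_1,\dots,A_k$ is exchangeable.
\end{lemma}

\begin{proof}
We show that the spin between $c\in D$ and $c'\notin D$ depends only on $\nu$. Let $Q_j=Q_1-(j-1)n$ be the initial position of the $j$th particle of color $c'$. At step $j$ this particle travels from $Q_j$ to well beyond every site visited by color $c$, while the particles behind it are packed. So at all relevant sites $r$ of color $c'$ we have $v_r=1$, and $m_r=1$ exactly when $r\ge Q_j$. The spin between the two colors is therefore $|\nu^{(c)}|+\sum_jI_j$, where $I_j$ counts the sites of color $c$ to the right of $Q_j$ that are visited at step $j$.

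Let $G_j(Q)$ count the moves of color $c$ at sites to the right of $Q$ in the first $j$ steps. By \eqref{eq:row},
\[I_j=\#\{p\in\delta: p\equiv c,\ p>Q_j\}+G_j(Q_{j+1})-G_{j-1}(Q_j).\]
The sum telescopes, and $G_k$ depends only on $\nu$.

Hence the conditional generating function of $(A_1,\dots,A_k)$ is proportional to an entry of $V(x_1)\cdots V(x_k)$ in the model with $|D|$ colors. This is symmetric by Proposition \ref{prop:known}(a).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Let $k=\lfloor\epsilon x\rfloor$, where $\epsilon>0$, and take all limits $x\to\infty$ along a fixed ultrafilter. For a set $\mathcal A$ of configurations put
\[\varphi_{\mathcal A}=e^{-\gamma kx}V(x)^k(\mathbf 1_{\mathcal A}\varphi).\]
Then $0\le\varphi_{\mathcal A}\le\varphi$ and $\varphi_{\mathcal A}(\delta)=\PP(\nu\in\mathcal A)$. If $\mathcal A'$ contains every configuration within one box of $\mathcal A$, then $U\varphi_{\mathcal A}\le\gamma\varphi_{\mathcal A'}$ and $\gamma\varphi_{\mathcal A}\le U\varphi_{\mathcal A'}$. We apply this to the families
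\[\mathcal A_\eta=\{|\nu^{(c)}|\le\eta k^2\},\qquad \mathcal B_\ell=\{\nu_k^{(c)}\ge\ell\text{ for all }c\}.\]
Let $x\to\infty$, and then $\eta\downarrow0$ or $\ell\uparrow\infty$. In either case the limit function is harmonic and at most $\varphi$. Since $\varphi$ is extreme, it equals $\pi\varphi$, where $\pi$ is the limiting probability.

\medskip\noindent\emph{Step 1: for small $\epsilon$, the family $\mathcal A_\eta$ has $\pi=0$ for every color $c$.}
Let $b$ be the box $(k+1,1)$ of color $c$, and let $\nu\in\mathcal A_\eta$. Apply the second inequality of Lemma \ref{lem:push} a total of $l=\lceil2\eta k\rceil$ times, with $y=k\sqrt\eta$. For $b'=(k+1,l+1)$ this gives
\[U_b\varphi(\nu)\le\frac{Kl}y\varphi(\nu)+e^{-\gamma ly}\,W(y)^lU_{b'}\varphi(\nu).\]
We have $U_{b'}\varphi\le\gamma\varphi$. Moreover $b'$ can be added only when color $c$ has at least $kl$ boxes, which is at least $kl/2$ more than in $\nu$. The chain defined by $W(y)$ adds $\gamma ly$ boxes on average in $l$ steps. By Markov's inequality, for large $x$,
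\[U_b\varphi(\nu)\le\big(Kl/y+2\gamma^2y/k\big)\varphi(\nu)\le(3K+2\gamma^2)\sqrt\eta\,\varphi(\nu).\]
Now let $b_0$ be the box $(1,1)$ of color $c$. The set $\mathcal A_\eta$ is closed under removing boxes, so $k$ applications of the first inequality of Lemma \ref{lem:push} give
\[U_{b_0}\varphi_{\mathcal A_\eta}(\delta)\le K\epsilon\,\varphi_{\mathcal A_\eta}(\delta)+(3K+2\gamma^2)\sqrt\eta.\]
In the limit, $\pi U_{b_0}\varphi(\delta)\le K\epsilon\pi$. By hypothesis $U_{b_0}\varphi(\delta)>0$, so $\pi=0$ for all sufficiently small $\epsilon$.

\medskip\noindent\emph{Step 2: in the first step, every color moves a distance of order $x$.}
Let $(f_c)$ be the limit in law of the tight family $(\nu_1^{(c)}(1)/x)_c$. We claim that almost surely all $f_c>0$. If not, there are a nonempty set $D$ and numbers $\rho,\pi_0>0$ such that, with probability $\pi_0$, we have $f_c=0$ on $D$ and $f_c>5\rho$ off $D$. Take $\epsilon<\min(\epsilon_\rho,\rho)$ small enough for Step 1, and let
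\[\mathcal E=\{\nu_1^{(c)}\le2\rho x\text{ for }c\in D,\ \ \nu_k^{(c)}\ge4\rho x\text{ for }c\notin D\}.\]
Interlacing gives $\nu^{(c)}_k\le\nu^{(c)}_1(1)\le\nu^{(c)}_1$. So by Lemma \ref{lem:rect}, for each $\zeta\in(0,\rho)$ the event $\mathcal E\cap\{A_1\le\zeta x\}$ has limiting probability at least $\pi_0$.

Lemma \ref{lem:exch} applies on $\mathcal E$. If $\bar A$ is the average of the $A_j$, it gives
\[\mathbb E\big[|A_1-\bar A|\mathbf 1_{\mathcal E}\big]\le\mathbb E\big[|A_1-A_2|\mathbf 1_{\mathcal E}\big].\]
Interlacing also gives $|A_1-A_2|\le\sum_c(\nu_1^{(c)}(2)-\nu_2^{(c)}(2))$. This is $o(x)$ in probability, by Lemma \ref{lem:rect} for two steps. Since $A_j\le2n\rho x$ on $\mathcal E$, both expectations are $o(x)$. Hence, with limiting probability at least $\pi_0$,
\[\sum_{c\in D}|\nu^{(c)}|=k\bar A\le2\zeta kx\le3\zeta k^2/\epsilon.\]
Letting $\zeta\downarrow0$ contradicts Step 1.

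\medskip\noindent\emph{Step 3: factorization.}
Choose $\rho$ with $\PP(\min_cf_c>2\rho)>0$, and take $\epsilon\le\epsilon_\rho$. By Lemma \ref{lem:rect}, the family $\mathcal B_\ell$ has $\pi>0$.

Fix a finite set $\Lambda$ of configurations that is closed under removing boxes, and a cut $N$ to the right of all of them. Let $\ell$ be so large that $\ell$ moves take each leading particle of $\delta$ past this cut. Consider a path of $k$ steps from $\lambda\in\Lambda$ to $\mathcal B_\ell$. By interlacing, the $j$th particle of each color crosses cut $N-j+1$ during step $j$. The earlier particles stay to the right of that cut, and the later ones stay to its left. Splitting row $j$ there gives
\[V(x)^k(\lambda,\mu\cup F)=V^{\Z/n}(x)^k(\lambda,\mu)\,g(F),\]
where $F$ consists of the first $k$ particles of each color, and $g(F)\ge0$ does not depend on $\lambda$ or $\mu$. By Lemma \ref{lem:full}, it follows that
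\[\big(V(t^{1-n}/x)^*\big)^{-k}\varphi_{\mathcal B_\ell}\ge0\qquad\text{on }\Lambda.\]
Since $V(a)=1+aU+O(a^2)$, this finite triangular matrix tends to $\exp(-\epsilon t^{1-n}U^*)$. Let $x\to\infty$ and then $\ell\to\infty$. We obtain $\pi\exp(-\epsilon t^{1-n}U^*)\varphi\ge0$ on $\Lambda$, and $\Lambda$ was arbitrary. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem \ref{thm:poles}, $\cC(\alpha,\beta,\gamma)$ is a direct sum of cones $\cC(\emptyset,\beta,\gamma)$ indexed by the admissible words of content $\alpha$. By \eqref{eq:conj}, conjugation identifies each summand with the cone $\cC(q^{1-n}\beta,\emptyset,q^{1-n}\gamma)$ for the parameter $1/q<1$. Apply Theorem \ref{thm:poles} again. The admissible words are now arbitrary sequences of colors, and conjugating back turns their operators into $W^{c_1}(1/\beta_1)\cdots W^{c_l}(1/\beta_l)$.

Thus $\cC(\alpha,\beta,\gamma)$ is a direct sum of cones $\cC(\emptyset,\emptyset,\gamma)$, one for each choice of $\w$ and $c_1,\dots,c_l$. The extreme rays of a direct sum are those of its summands, and these are listed in Theorem \ref{thm:planch}. \qed

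\section{Row and Column Frequencies}\label{sec:freq}

In this last section we interpret the finiteness hypothesis and show that it cannot be omitted. Let $\lambda(\tau)$ be the continuous-time chain of Section \ref{sec:fock} attached to $\varphi\in\cC(\theta)$, started anywhere in the support. Its total jump rate is $\sigma$. All limits as $\tau\to\infty$ are in probability.

\begin{proposition}\label{prop:freq}\leavevmode
\begin{enumerate}
\item[(a)] List $\alpha$ in decreasing order, padded with zeros. Then $\lambda^{(c)}_i(\tau)\le(\alpha_i+o(1))\tau$. Moreover, $\alpha$ is finite if and only if for some $i$ we have $\lambda_i^{(c)}(\tau)/\tau\to0$ for all $c$. The same holds for $\beta$ and columns.
\item[(b)] Let $\varphi=V^{c_1}(1/\alpha_1)\cdots V^{c_k}(1/\alpha_k)\psi$ for a nonnegative eigenvector $\psi$. If $c_j$ is the $i$th occurrence of the color $c$, then $\lambda_i^{(c)}(\tau)/\tau\to\alpha_j$.
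\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may start at $\delta$, since $e^{\tau U}(\lambda_0,\cdot)\le Ce^{(\tau+1)U}(\delta,\cdot)$. Expand $e^{\tau U}$ in the matrices $s_\kappa(V)$. By Proposition \ref{prop:known}(c), this couples $\lambda=\lambda(\tau)$ with a partition $\kappa$ such that $s_\kappa$ occurs in $\prod_cs_{\lambda^{(c)}}$. The partition $\kappa$ has the law of the classical chain with parameter $\theta$, so $\kappa_i/\tau\to\alpha_i$ and $\kappa_i'/\tau\to\beta_i$ by \cite{VK}. Now use the standard inequalities $\lambda^{(c)}_i\le\kappa_i$ and $\kappa_{n(i-1)+1}\le\sum_c\lambda^{(c)}_i$ for nonzero Littlewood--Richardson coefficients, and their conjugates.

(b) Write $\varphi=V^{c_1}(1/\alpha_1)\varphi_1$. Given $\lambda=\lambda(\tau)$, draw $\mu$ with probability $V^{c_1}(1/\alpha_1)(\lambda,\mu)\varphi_1(\mu)/\varphi(\lambda)$. By Lemma \ref{lem:string}, $UV^{c_1}=V^{c_1}(\alpha_1+U)$. So $\mu$ has the law of the chain of $\varphi_1$ at time $\tau$, with a fixed initial distribution. In particular $|\lambda|-|\mu|=\alpha_1\tau+o(\tau)$.

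The tuple $\mu$ contains the tuple $\hat\lambda$ obtained from $\lambda$ by deleting the first row of color $c_1$. That row has length at most $\alpha_1\tau+o(\tau)$, by (a). Hence it has length $\alpha_1\tau+o(\tau)$, and $\mu$ and $\hat\lambda$ differ by $o(\tau)$ boxes. Now induct on $k$.
\end{proof}

In the following example, consecutive parameters have ratio slightly more than $t$. They nearly bind into strings, and they can do so in two different pairings.

\begin{theorem}\label{thm:counter}
Let $n=2$ and $q>1$. There are numbers $z_1>z_2>\cdots$ and two distinct normalized extreme functions in $\cC(\{z_j\},\emptyset,0)$, for both of which all columns grow sublinearly and
\[\lambda_i^{(1)}(\tau)/\tau\to z_{2i-1},\qquad\lambda_i^{(0)}(\tau)/\tau\to z_{2i}\qquad(i\ge1).\]
\end{theorem}

\begin{proof}
We need three facts about $V^c(x)$ for $n=2$.

\emph{Continuity.} Fix $x'>tx$ and a constant $A$. On the set of normalized harmonic $\psi$ with $V(x')\psi\le A\psi$, the operator $V^c(x)$ is continuous for pointwise convergence. Indeed, for fixed $\lambda$ the only unbounded variable in $\sum_\mu V^c(x)(\lambda,\mu)\psi(\mu)$ is the position $p$ of the leading particle of the other color. The first factor is $O((tx)^{p/2})$, and the second is $O((x')^{-p/2})$ uniformly in $\psi$.

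\emph{Commutation.} We have $V^c(x)V(a)^*=(1-tax)^{-1}V(a)^*V^c(x)$. To see this, take the $(\lambda,\mu\cup\{p\})$ entry in Proposition \ref{prop:known}(b) at a fixed order in $a$, with $p$ of color $c$ far to the right. The moves of that particle contribute $(1-ax)^{-1}$ on the left side.

\emph{Inversion.} Suppose that $\varphi=V^c(1/z)\psi$ is finite, where $\psi\in\cC(\theta)$ and $\max\alpha<z$. Then $R_{\{c\}}\varphi=\psi$, and all other $R_S\varphi$ vanish. Indeed, let $p$ be the site of color $c$ in the period after cut $N$. Keeping the rows in which no other particle passes cut $N$ gives
\[\liminf_N z^{-N}\varphi(\mu\cup\{p\})\ge H_\theta(1/z)\psi(\mu).\]
Since $g_x(\{p\})=x^N$ and $\varphi$ has eigenvalue $H_\theta(x)/(1-zx)$, we get $R_{\{c\}}\varphi\ge\psi$. Proposition \ref{prop:peel} then forces the stated equalities.

\medskip
Let $c_j$ be the class of $j$ modulo 2. We take $z_1=1$ and choose $z_{j+1}<z_j/t$ inductively. For $0\le j\le k$, let $\varphi_j^k$ be the normalization of
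\[V^{c_{j+1}}(1/z_{j+1})\cdots V^{c_k}(1/z_k)\,\mathbf 1,\]
where $\mathbf 1$ denotes the indicator of a core. The sectors are chosen so that every $\varphi_0^k$ lies in the sector of $\delta$. These functions are finite by Proposition \ref{prop:conv}.

Suppose that $z_1,\dots,z_{k+1}$ have been chosen. Before normalization, $\varphi_k^{k+2}(\lambda)$ is a sum over the period $N$ of the one particle that leaves in the second row. For large $N$ its terms are a fixed multiple of
\[(tz_{k+2}/z_{k+1})^N\;V^{\Z/2}(1/z_{k+1})\mathbf 1(\lambda).\]
Let $z_{k+2}\uparrow a:=z_{k+1}/t$. By Lemma \ref{lem:full}, $\varphi_k^{k+2}\to V(a)^*\mathbf 1$. By continuity and commutation, $\varphi_0^{k+2}\to V(a)^*\varphi_0^k$.

Let $\square$ be the configuration with one box of color 0, and put $u=U(\delta,\square)$ and $r_k=\varphi_0^k(\square)$. Then $r_0=r_1=0$, and we have just shown that $r_{k+2}\to r_k+uz_{k+1}/t$. So, given $\eta>0$, we can choose $z_{k+2}$ with
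\[|r_{k+2}-r_k-uz_{k+1}/t|\le\eta2^{-k}.\]
For small $\eta$ this gives
\[\lim_kr_{2k}-\lim_kr_{2k+1}\ge\frac ut(z_1-z_2+z_3-\cdots)-2\eta\ge\frac ut\Big(1-\frac1t\Big)-2\eta>0.\]

Let $\mathcal K$ be the set of $\varphi\in\cC(\{z_j\},\emptyset,0)$ that, for every $k$, have the form $V^{c_1}(1/z_1)\cdots V^{c_k}(1/z_k)\psi_k$ with $\psi_k$ a nonnegative eigenvector. The continuity statement applies to $V^{c_j}(1/z_j)$ with any $x'\in(t/z_j,1/z_{j+1})$. Together with compactness, it shows that $\mathcal K$ is closed and contains every limit point of the $\varphi_0^k$. The limit points along even and odd $k$ differ at $\square$, so $\mathcal K$ is not a single ray.

By inversion and Proposition \ref{prop:peel}, $\mathcal K$ is defined by the vanishing of the positive linear maps $R_SR_{\{c_j\}}\cdots R_{\{c_1\}}$ for $j\ge0$ and $S\ne\{c_{j+1}\}$. Hence it is a face of $\cC(\{z_j\},\emptyset,0)$. By the Krein--Milman theorem it contains two distinct normalized extreme functions. Their frequencies are given by Proposition \ref{prop:freq}.
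\end{proof}

\begin{remark}
This construction relies on binding, which for $q>1$ occurs only among the parameters $\alpha$. We do not know whether the analogue of Theorem \ref{thm:main} holds when $\alpha$ is finite and $\beta$ is infinite.
\end{remark}

\end{document}
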